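\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{The possible orders of an automorphism of a given finite abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} \emph{We determine the sets of element orders of the automorphism group and of the holomorph of every finite abelian group. Let $A$ be an abelian $p$-group in which $d_m$ cyclic summands have order at least $p^m$. We show that the largest order of a $p$-element of $\Aut(A)$ is $p^e$, where $e$ is the maximum of the numbers $m-1+\lceil\log_p(d_m+d_{m+1})\rceil$ with $d_m>0$. The only exceptions form an explicit family of $2$-groups, for which the order is half as large. For the holomorph a similar formula holds without exceptions. Several examples are worked out.}

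\bigskip

{\small {\bf Math. Subj. Class (2020):} 20K30, 20K01, 20D45, 15B33}

\section{Introduction}

Given a finite abelian group $A$, which numbers are orders of automorphisms of $A$? In terms of iteration, we ask for the periods of the invertible linear maps $x\mapsto gx$ on $A$. We also ask for the periods of the invertible affine maps $x\mapsto gx+b$, which form the holomorph $\Hol(A)$.

The description of $\Aut(A)$ by matrices, and the formula for its order, go back to Ranum \cite{ranum} and Shoda \cite{shoda} (see also Hillar and Rhea \cite{hr}). The orders of its elements are well understood when all cyclic summands of $A$ have the same order. Niven \cite{niven} found the exponent of the general linear group over a finite field, and the set of its element orders was described by Darafsheh \cite{darafsheh} and Buturlakin \cite{buturlakin}. Matrices over $\ZZ/m$ were treated by Davis \cite{davis} and Maxfield \cite{maxfield}. For other groups there are upper bounds. Horo\v{s}evski\u{\i} \cite{horosevskii} proved that an automorphism of a nontrivial finite group has smaller order than the group. Another bound is obtained by lifting automorphisms to a homocyclic group. To our knowledge, no exact answer has been given for general $A$, even for the exponent of $\Aut(A)$. It cannot be read off from the homocyclic components of $A$, as Example \ref{ex:three} shows.

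The affine question arises in the theory of Hopf--Galois structures and braces, where one needs the orders of elements in regular subgroups of $\Hol(A)$. Featherstonhaugh, Caranti and Childs \cite{fcc} and Bachiller \cite{bachiller} control these orders for $p$-groups whose rank is small compared with $p$.

Here we answer both questions for all $A$. In Section \ref{sec:one} we treat a single cyclic summand and reduce the problem to elements of $p$-power order. In Section \ref{sec:digraphs} we expand powers of an automorphism as sums over walks in a directed graph, and we bound the length of the walks that can contribute. Section \ref{sec:hook} constructs long walks and decides when their contributions can cancel. The main result, Theorem \ref{thm:main}, is proved in Section \ref{sec:main}, and the last section contains examples.

The walks that we use are counterparts of the paths by which Oblak \cite{oblak} computed the largest index of nilpotency in the commutant of a nilpotent matrix. We indicate the correspondence where it occurs, and we prove everything that we need about them.

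\section{The case of one cyclic summand and a reduction}\label{sec:one}

The groups $\Aut(A)$ and $\Hol(A)$ are the direct products of the corresponding groups for the Sylow subgroups of $A$. Their element orders are therefore the least common multiples of element orders in the factors. So we fix a prime $p$ and consider only $p$-groups.

For $q=p^f$, let $R_q$ be the ring of integers of the unramified extension of $\QQ_p$ of degree $f$. It is a discrete valuation ring with residue field $\FF_q$, and its valuation $v$ satisfies $v(p)=1$. In particular, $R_p$ is the ring of $p$-adic integers, and finite $R_p$-modules are the same as finite abelian $p$-groups. A finite $R_q$-module $M$ has \emph{type} $\lambda=(\lambda_1,\ldots,\lambda_t)$, where $\lambda_1\ge\cdots\ge\lambda_t>0$, if
$$M=R_qx_1\oplus\cdots\oplus R_qx_t,\qquad R_qx_i\cong R_q/p^{\lambda_i}R_q .$$
We write $d_m$ for the number of indices $i$ with $\lambda_i\ge m$.

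Let $p^{e_q(\lambda)}$ be the largest order of a $p$-element of $\Aut_{R_q}(M)$. Let $p^{a(\lambda)}$ be the largest order of a $p$-element in the holomorph of the abelian $p$-group of type $\lambda$. For the empty partition we put $a(\emptyset)=0$.

The case $t=1$ is classical.

\begin{proposition}\label{prop:cyclic}
If $q=2$ and $m\ge3$, then $e_q((m))=m-2$. In all other cases $e_q((m))=m-1$.
\end{proposition}

\begin{proof}
The $p$-elements are the multiplications by $1+y$ with $v(y)\ge1$. If $p$ is odd or $v(y)\ge2$, then $v((1+y)^p-1)=v(y)+1$. This settles odd $p$.

For $p=2$ we have $(1+2u)^2=1+4u(1+u)$. The smallest possible value of $v(u(1+u))$ is $0$ if $q>2$, and it is $1$ if $q=2$. This gives the claim for $m\ge3$. The cases $m\le2$ are clear.
\end{proof}

A \emph{decomposition} $\DD$ of $\lambda$ is a list of pairs $(f_1,\lambda^{(1)}),\ldots,(f_c,\lambda^{(c)})$ of positive integers and nonempty partitions, such that $\lambda$ is obtained by putting together $f_i$ copies of $\lambda^{(i)}$ for all $i$. With $q_i=p^{f_i}$ we define
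$$n(\DD)=\lcm(q_1-1,\ldots,q_c-1)\cdot p^{\,\max_i e_{q_i}(\lambda^{(i)})}.$$
The empty partition has only the empty decomposition, for which $n(\DD)=1$.

\begin{proposition}\label{prop:reduction}
Let $A$ be an abelian $p$-group of type $\lambda$.
\begin{enumerate}
\item[(i)] The element orders of $\Aut(A)$ are the divisors of the numbers $n(\DD)$, where $\DD$ is a decomposition of $\lambda$.
\item[(ii)] The element orders of $\Hol(A)$ are the divisors of the numbers $\lcm(p^{a(\mu)},n(\DD))$, where $\mu$ consists of some of the parts of $\lambda$ (possibly none or all), and $\DD$ is a decomposition of the remaining parts.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $g\in\Aut(A)$ as $g=su=us$, where $u$ is a $p$-element and the order $k$ of $s$ is prime to $p$. By Hensel's lemma, $R_p[X]/(X^k-1)$ is a product of rings of the form $R_q$. Letting $X$ act as $s$, we obtain $A=A_1\oplus\cdots\oplus A_c$, where $A_i$ is a nonzero $R_{q_i}$-module on which $s$ acts as a root of unity of order dividing $q_i-1$. Since $u$ commutes with $s$, it acts $R_{q_i}$-linearly on $A_i$.

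Let $\lambda^{(i)}$ be the type of $A_i$ over $R_{q_i}$. As an abelian group, $R_{p^f}/p^mR_{p^f}$ is $(\ZZ/p^m)^f$. Hence we have obtained a decomposition $\DD$ of $\lambda$, and the order of $g$ divides $n(\DD)$.

Conversely, every $\DD$ comes from such a direct sum. On $A_i$ take the product of a scalar root of unity of order $q_i-1$ and an $R_{q_i}$-linear automorphism of order $p^{e_{q_i}(\lambda^{(i)})}$. The resulting automorphism of $A$ has order $n(\DD)$, and its powers give all divisors.

(ii) An affine map of order prime to $p$ fixes the average of any of its orbits. So, after conjugating by a translation, we may assume that the $p'$-part $s$ of a given element of $\Hol(A)$ is linear. The $p$-part $x\mapsto ux+b$ commutes with $s$, so $us=su$ and $sb=b$. Thus $b$ lies in the summand on which $s$ is the identity. Let $\mu$ be the type of this summand, and apply the argument of (i) to the other summands. The converse again follows by taking direct sums.
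\end{proof}

It remains to compute $e_q(\lambda)$ and $a(\lambda)$.

\section{Directed graphs and powers of endomorphisms}\label{sec:digraphs}

Let $R=R_q$, and let $M$ be an $R$-module of type $\lambda$ with generators $x_1,\ldots,x_t$ as above. A matrix $[a_{ij}]$ over $R$ defines an endomorphism $N$ of $M$ by $Nx_i=\sum_j a_{ij}x_j$ if and only if
\begin{equation}\label{eq:endo}
v(a_{ij})\ge\lambda_j-\lambda_i\qquad\text{for all } i,j .
\end{equation}
Every endomorphism arises in this way, and we always regard $N$ as given together with such a matrix. We call $N$ \emph{reduced} if moreover
\begin{equation}\label{eq:reduced}
v(a_{ij})\ge1\qquad\text{whenever } j\le i .
\end{equation}

The next lemma is standard. For its analogue for commuting matrices see Basili \cite[Proposition 2.3]{basili}.

\begin{lemma}\label{lem:normal}
Every $p$-element of $\Aut_R(M)$ is conjugate to $1+N$ for a reduced $N$.
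\end{lemma}

\begin{proof}
For a part $m$ of $\lambda$, consider the block of entries $a_{ij}$ with $\lambda_i=\lambda_j=m$, taken modulo $p$. If $\lambda_k\ne m$, then \eqref{eq:endo} shows that $p$ divides $a_{ik}b_{kj}$ for any two such matrices. Hence passing to this block is compatible with products, and the block of a $p$-element is unipotent.

Such a block is conjugate over $\FF_q$ to an upper unitriangular matrix. The conjugating matrix lifts to an automorphism of the sum of the $Rx_i$ with $\lambda_i=m$. Doing this for every $m$ gives \eqref{eq:reduced} when $\lambda_i=\lambda_j$. When $\lambda_j>\lambda_i$, it follows from \eqref{eq:endo}.
\end{proof}

The \emph{digraph} of $N$ has vertices $1,\ldots,t$ and an arc $i\to j$ of weight $a_{ij}$ whenever $a_{ij}\ne0$. Loops are allowed. A \emph{walk} $W$ of \emph{length} $n\ge0$ is a sequence $i_0,\ldots,i_n$ in which consecutive vertices are joined by arcs. Its \emph{weight} $w(W)$ is the product of the weights of these arcs, and its \emph{floor} is the smallest of the numbers $\lambda_{i_0},\ldots,\lambda_{i_n}$. We have
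\begin{equation}\label{eq:walks}
N^nx_i=\sum_W w(W)\,x_{i_n},
\end{equation}
where $W$ runs over the walks of length $n$ with $i_0=i$.

To treat linear and affine maps together, we put, for $E\ge0$ and $\delta\in\{0,1\}$,
$$F_{E,\delta}(N)=\sum_{\ell=1}^{p^E}\binom{p^E}{\ell}N^{\ell-\delta}.$$
If $g=1+N$, then $F_{E,0}(N)=g^{p^E}-1=NF_{E,1}(N)$. The $p^E$-th power of the map $x\mapsto gx+b$ is
$$x\mapsto x+F_{E,1}(N)(Nx+b).$$
This power is the identity for every $b$ if and only if $F_{E,1}(N)=0$.

Recall that $v\binom{p^E}{\ell}=E-v(\ell)$ for $1\le\ell\le p^E$. For fixed $E$ and $\delta$, we call a walk $W$ of length $n=\ell-\delta$ \emph{essential} if $1\le \ell\le p^E$ and
\begin{equation}\label{eq:essential}
E-v(\ell)+v(w(W))<\lambda_{i_n}.
\end{equation}
By \eqref{eq:walks}, these are exactly the walks that give a nonzero term in $F_{E,\delta}(N)x_{i_0}$.

The following estimate is a coarser version, for walks with valuations, of Oblak's bound on the length of a path \cite[Section 5]{oblak}.

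\begin{lemma}\label{lem:length}
Let $N$ be reduced, and let $W=i_0,\ldots,i_n$ be a walk with floor $m$. If $s\ge0$ and $s+v(w(W))<\lambda_{i_n}$, then $m>s$ and
$$n+1\le(m-s)d_m+d_{m+1}.$$
\end{lemma}

\begin{proof}
Let $y_k$ be the valuation of the weight of $i_0,\ldots,i_k$, and put $z_k=\lambda_{i_k}-1-s-y_k$. The sequence $y_k$ is nondecreasing and starts at $0$. By \eqref{eq:endo} the sequence $z_k$ is nonincreasing, and $z_n\ge0$ by assumption. So all $y_k$ and $z_k$ are nonnegative.

If $i_k=i_{k'}$ with $k<k'$, then some step between them does not increase the vertex. By \eqref{eq:reduced} we get $y_k<y_{k'}$, and hence $z_k>z_{k'}$.

Choose $\kappa$ with $\lambda_{i_\kappa}=m$. Then $y_\kappa+z_\kappa=m-s-1$, so $m>s$. The visits to a vertex $i$ with $\lambda_i=m$ have distinct values $y_k$ between $0$ and $m-s-1$, so there are at most $m-s$ of them. A vertex $i$ with $\lambda_i>m$ is visited at most $y_\kappa+1$ times before step $\kappa$ and at most $z_\kappa+1$ times after it. This makes at most $m-s+1$ visits. Therefore
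$$n+1\le(m-s)(d_m-d_{m+1})+(m-s+1)d_{m+1},$$
which is the claim.
\end{proof}

For a part $m$ of $\lambda$ define
$$c_\delta(m)=m-1+\bigl\lceil\log_p(d_m+d_{m+1}+\delta)\bigr\rceil .$$

\begin{corollary}\label{cor:floor}
If $N$ is reduced, then the floor $m$ of every essential walk satisfies $c_\delta(m)>E$.
\end{corollary}

\begin{proof}
Let the walk have length $\ell-\delta$, and apply Lemma \ref{lem:length} with $s=E-v(\ell)$. It gives $m>s$ and
$$p^{E-s}\le\ell<(m-s)(d_m+d_{m+1}+\delta)\le p^{m-s-1}(d_m+d_{m+1}+\delta).$$
Hence $d_m+d_{m+1}+\delta>p^{E-m+1}$, that is, $c_\delta(m)>E$.
\end{proof}

\section{The hook digraph and its walks}\label{sec:hook}

Fix a part $m$ of $\lambda$ and write $d=d_m$ and $h=d_{m+1}$, so that $d>h$. Let $n$ be an integer with $d\le n<d+h$, and put $k=n+1-d$. Then $1\le k\le h$.

Divide the indices $h-k+1,\ldots,h$ into maximal intervals on which $\lambda_i$ is constant. Number these intervals from right to left as $[\alpha_1,\omega_1],\ldots,[\alpha_l,\omega_l]$. Thus $\omega_1=h$ and $\omega_{j+1}=\alpha_j-1$. We also put $\omega_0=d$.

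Let $u$ be a unit of $R$. The \emph{hook digraph} has
\begin{itemize}
\item the \emph{forward arcs} $i\to i+1$, for $1\le i<d$, all of weight $1$;
\item the \emph{return arcs} $\beta_j\colon\omega_{j-1}\to\alpha_j$, for $1\le j\le l$, of weight $u_jp^{\lambda_{\alpha_j}-\lambda_{\omega_{j-1}}}$, where $u_1=u$ and $u_j=1$ for $j>1$.
\end{itemize}
The exponent of $p$ in the weight of a return arc is positive. So the hook digraph, and every digraph obtained from it by deleting arcs, is the digraph of a reduced endomorphism.

The \emph{principal walk} runs forward from $1$ to $d$ and then passes through the intervals $[\alpha_1,\omega_1],\ldots,[\alpha_l,\omega_l]$ in turn. It ends at $\omega_l$, its length is $d-1+k=n$, and its weight is $up^{\lambda_{\omega_l}-m}$. For $k=h$ it has the shape of the $B$-path of \cite[Section 4]{oblak} through the parts of size $1$, once $m-1$ is subtracted from every part.

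\begin{example}\label{ex:hook}
Let $p=2$, $\lambda=(4,3,1^5)$, $m=1$ and $n=8$. Then $d=7$ and $h=k=2$, and the intervals are $\{2\}$ and $\{1\}$. For $u=1$ the return arcs are $7\to2$, of weight $4$, and $2\to1$, of weight $2$. The principal walk is $1,2,\ldots,7,2,1$, and its weight is $8$. \hfill$\square$
\end{example}

Call a walk in the hook digraph \emph{complete} if it goes from $1$ to $\omega_l$ and uses every return arc. Its \emph{excess} is the total number of its return steps minus $l$.

\begin{lemma}\label{lem:complete}
The principal walk is the only complete walk of excess $0$. A complete walk $W$ of excess $c$ has length at most $n+cd$, and
$$v(w(W))\ge\lambda_{\omega_l}-m+c .$$
\end{lemma}

\begin{proof}
A complete walk uses $\beta_1$, so it visits $d$. For each $j$, the only arc from a vertex greater than $\omega_j$ to a vertex at most $\omega_j$ is $\beta_j$. So after its first visit to $d$ the walk must use $\beta_1,\ldots,\beta_l$ in this order. If it has no other return steps, it is the principal walk.

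Suppose that $W$ uses $\beta_j$ exactly $t_j$ times. Comparing its endpoints, we find that its length is
$$\omega_l-1+\sum_j t_j(\omega_{j-1}-\alpha_j+1).$$
Thus every additional use of $\beta_j$ adds $\omega_{j-1}-\alpha_j+1\le d$ to the length. It also adds at least $1$ to the valuation of the weight.
\end{proof}

\begin{proposition}\label{prop:nonzero}
Let $m$ be a part of $\lambda$, let $r\ge0$ be an integer with $p^r<d_m+d_{m+1}+\delta$, and put $E=m-1+r$. Then $F_{E,\delta}(N)\ne0$ for some reduced $N$, except possibly when
\begin{equation}\label{eq:bad}
\delta=0,\quad q=2,\quad d_m=2^r,\quad d_{m+1}=1,\quad \lambda_1=m+1\ge3 .
\end{equation}
\end{proposition}

\begin{proof}
Put $n=p^r-\delta$, so that $0\le n<d+h$. Note that $v\binom{p^E}{p^r}=m-1$.

Suppose first that $n<d$. Let $Nx_i=x_{i+1}$ for $i\le n$, and $Nx_i=0$ for $i>n$. The coefficient of $x_{n+1}$ in $F_{E,\delta}(N)x_1$ is $\binom{p^E}{p^r}$. Since $\lambda_{n+1}\ge m$, this term is not zero.

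Now let $n\ge d$, and take the hook digraph. For $I\subseteq\{1,\ldots,l\}$ let $N_I$ be the reduced endomorphism given by the forward arcs and the arcs $\beta_j$ with $j\in I$. By \eqref{eq:walks} and inclusion--exclusion, the component of
$$\sum_I(-1)^{l-|I|}F_{E,\delta}(N_I)x_1$$
in $Rx_{\omega_l}$ is the sum of the terms given by the essential complete walks. It suffices to show that this sum is nonzero, since then $F_{E,\delta}(N_I)\neq0$ for some $I$.

The coefficient given by the principal walk has valuation
$$(m-1)+(\lambda_{\omega_l}-m)=\lambda_{\omega_l}-1,$$
so this walk is essential. If no other complete walk is essential, we are done.

Let $W$ be an essential complete walk of excess $c\ge1$ and length $\ell-\delta$. From \eqref{eq:essential} and Lemma \ref{lem:complete} we get $v(\ell)\ge r+c$. Since $d\le n\le p^r$, it follows that
$$p^{r+c}\le\ell\le p^r+cd\le(c+1)p^r .$$
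This forces $p=2$ and $c=1$, with equality everywhere. We draw the following conclusions.
\begin{itemize}
\item We have $d=2^r$, so $\delta=0$ and $k=l=1$.
\item The second use of $\beta_1$ adds $d-h+1$ to the length, and this must equal $d$. Hence $h=1$.
\item We have $\ell=2^{r+1}\le2^E$, so $m\ge2$.
\item Condition \eqref{eq:essential} reads $m-2+2(\lambda_1-m)<\lambda_1$, so $\lambda_1=m+1$.
\end{itemize}

In this situation the hook digraph is a single cycle of weight $2u$. The essential complete walks go round it once or twice, and their terms add up to
$$\left(\binom{2^E}{2^r}2u+\binom{2^E}{2^{r+1}}4u^2\right)x_1=2^m(u+u^2)x_1 .$$
If $q>2$, we choose $u$ with residue outside $\FF_2$, and this element is nonzero. If $q=2$, we are in the case \eqref{eq:bad}.
\end{proof}

\section{Maximal order of a $p$-element}\label{sec:main}

Let $\varepsilon_\delta(\lambda)$ be the maximum of $c_\delta(m)$ over the parts $m$ of $\lambda$. The same maximum is obtained if $m$ runs over $1,\ldots,\lambda_1$. Indeed, if $m<\lambda_1$ is not a part, then $d_m=d_{m+1}$, and so $c_\delta(m)\le c_\delta(m+1)$.

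We call $\lambda$ \emph{exceptional} if
\begin{enumerate}
\item[(E1)] $\lambda_1\ge3$ and $d_{\lambda_1}=1$,
\item[(E2)] $d_{\lambda_1-1}=2^r$ for some $r\ge0$, and
\item[(E3)] $d_m+d_{m+1}\le2^{\lambda_1+r-m-1}$ for every part $m\le\lambda_1-2$.
\end{enumerate}
For $p=2$, condition (E3) says that $c_0(m)<\lambda_1-1+r$ for these parts. The largest value of $c_0$ on the remaining parts is $\lambda_1-1+r$. So an exceptional partition has $\varepsilon_0(\lambda)=\lambda_1-1+r$.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a nonempty partition, and let $q$ be a power of $p$. Then
$$e_q(\lambda)=\max_{1\le m\le\lambda_1}\Bigl(m-1+\bigl\lceil\log_p(d_m+d_{m+1})\bigr\rceil\Bigr),$$
unless $q=2$ and $\lambda$ is exceptional, in which case $e_q(\lambda)$ is smaller by exactly one. In all cases
$$a(\lambda)=\max_{1\le m\le\lambda_1}\Bigl(m-1+\bigl\lceil\log_p(d_m+d_{m+1}+1)\bigr\rceil\Bigr).$$
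\end{theorem}

We begin with the upper bounds.

\begin{lemma}\label{lem:upper}
If $N$ is reduced and $E\ge\varepsilon_\delta(\lambda)$, then $F_{E,\delta}(N)=0$. Consequently $1+N$ is an automorphism of $p$-power order, and we have $e_q(\lambda)\le\varepsilon_0(\lambda)$ and $a(\lambda)\le\varepsilon_1(\lambda)$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:floor} there are no essential walks. The two bounds follow from Lemma \ref{lem:normal}, since the linear part of an affine $p$-element is a $p$-element.
\end{proof}

\begin{lemma}\label{lem:exceptional}
If $q=2$ and $\lambda$ is exceptional, then $e_2(\lambda)\le\varepsilon_0(\lambda)-1$.
\end{lemma}

\begin{proof}
Write $L=\lambda_1$, $D=d_{L-1}=2^r$ and $E=\varepsilon_0(\lambda)-1=L-2+r$. Let $N$ be reduced. We have to show that $F_{E,0}(N)=0$.

Let $i_0,\ldots,i_n$ be an essential walk, and put $j=v(n)$. By Corollary \ref{cor:floor} and (E3), all its vertices lie in $\{1,\ldots,D\}$. Let $y_k$ be as in the proof of Lemma \ref{lem:length}, and put $\pi_k=Dy_k+i_k$. By \eqref{eq:reduced}, each step increases $\pi_k$ by at least $1$. The increase is exactly $1$ only for a step $i\to i+1$ of valuation $0$ or a step $D\to1$ of valuation $1$.

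We have $\pi_0\ge1$. If $i_n=1$, then \eqref{eq:essential} gives $y_n\le j+1-r$. If $i_n>1$, then $\lambda_{i_n}=L-1$, and it gives $y_n\le j-r$. In both cases $\pi_n\le D(j+1-r)+1$, and equality requires $i_n=1$. Hence
$$2^j\le n\le\pi_n-\pi_0\le2^r(j+1-r).$$
This is possible only for $j=r$ and $j=r+1$, and then equality holds everywhere. So the walk starts at $1$ and goes once or twice round the cycle $1,2,\ldots,D,1$, which is a loop if $D=1$.

It follows that $F_{E,0}(N)x_i=0$ for $i>1$. Write the product of the matrix entries along this cycle as $2\kappa$, with $\kappa\in R_2$. Since $L\ge3$ we have $2D\le2^E$, and
$$F_{E,0}(N)x_1=\left(\binom{2^E}{D}2\kappa+\binom{2^E}{2D}4\kappa^2\right)x_1=2^{L-1}(\kappa+\kappa^2)x_1 .$$
This is zero, because $\kappa+\kappa^2$ is even.
\end{proof}

We now show that these bounds are sharp.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the holomorph, choose a part $m$ with $c_1(m)=\varepsilon_1(\lambda)$, and put $r=\varepsilon_1(\lambda)-m$. Then $r\ge0$ and $p^r<d_m+d_{m+1}+1$. Proposition \ref{prop:nonzero} gives a reduced $N$ with $F_{E,1}(N)\ne0$ for $E=\varepsilon_1(\lambda)-1$. So for a suitable $b$ the order of $x\mapsto(1+N)x+b$ does not divide $p^E$. By Lemma \ref{lem:upper} it equals $p^{\varepsilon_1(\lambda)}$.

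For the automorphism group, suppose that $e_q(\lambda)<\varepsilon_0(\lambda)$. Let $m$ be any part with $c_0(m)=\varepsilon_0(\lambda)$. There are two cases.

If $d_m+d_{m+1}=1$, then $m=\lambda_1$ and $\varepsilon_0(\lambda)=m-1$. Applying Proposition \ref{prop:cyclic} to the summand $Rx_1$, we see that $q=2$ and $m\ge3$. The number $m-1$ is not a part, as otherwise $c_0(m-1)\ge m$. So (E1) and (E2) hold with $r=0$.

If $d_m+d_{m+1}\ge2$, put $r=\varepsilon_0(\lambda)-m\ge0$. Then $p^r<d_m+d_{m+1}$, and Proposition \ref{prop:nonzero} shows that \eqref{eq:bad} holds. So $q=2$ and $m=\lambda_1-1$, and (E1) and (E2) hold.

In both cases $\varepsilon_0(\lambda)=\lambda_1-1+r$ and $m\ge\lambda_1-1$. Since $m$ was an arbitrary part attaining the maximum, no part smaller than $\lambda_1-1$ attains it. This is (E3). Hence $e_q(\lambda)=\varepsilon_0(\lambda)$ unless $q=2$ and $\lambda$ is exceptional.

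Finally, let $q=2$ and let $\lambda$ be exceptional. By Lemma \ref{lem:exceptional}, it remains to find a $2$-element of order at least $2^{\lambda_1-2+r}$. For $r=0$, Proposition \ref{prop:cyclic} provides one. For $r\ge1$, apply Proposition \ref{prop:nonzero} with $m=\lambda_1-1$ and with $r-1$ in place of $r$. The case \eqref{eq:bad} does not occur, because $d_m\ne2^{r-1}$. We obtain a $2$-element whose order does not divide $2^{\lambda_1-3+r}$.
\end{proof}

Theorem \ref{thm:main} and Proposition \ref{prop:reduction} together give all element orders of $\Aut(A)$ and $\Hol(A)$. In particular, they give the exponents.

\begin{corollary}\label{cor:exponent}
Let $A$ be an abelian $p$-group of type $\lambda$, and let $\rho$ be the largest multiplicity of a part of $\lambda$. Put $\Lambda=\lcm(p-1,p^2-1,\ldots,p^\rho-1)$. Then $\Aut(A)$ has exponent $p^{e_p(\lambda)}\Lambda$, and $\Hol(A)$ has exponent $p^{a(\lambda)}\Lambda$, with $e_p(\lambda)$ and $a(\lambda)$ as in Theorem \ref{thm:main}.
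\end{corollary}

\begin{proof}
The numbers $f_i$ that occur in decompositions of $\lambda$ are exactly $1,\ldots,\rho$.
\end{proof}

\begin{corollary}\label{cor:hol}
A Sylow $p$-subgroup of $\Hol(A)$ has the same exponent as $A$ if and only if $d_m+d_{m+1}<p^{\lambda_1-m+1}$ for every part $m$ of $\lambda$. \hfill$\blacksquare$
\end{corollary}

\section{Examples}

\begin{example}
For $\lambda=(m^t)$ the theorem gives $e_p(\lambda)=m-1+\lceil\log_pt\rceil$, except for the cyclic groups $\ZZ/2^m$ with $m\ge3$. This is the known answer for $GL_t(\ZZ/p^m)$. Among the partitions with all parts equal, only $(3),(4),\ldots$ are exceptional. \hfill$\square$
\end{example}

\begin{example}\label{ex:three}
Let $A=\ZZ/27\oplus\ZZ/9\oplus\ZZ/9$. On each of its two homocyclic components, a $3$-element has order at most $9$. Lifting to $GL_3(\ZZ/27)$ gives the upper bound $27$, and this is attained, since $c_0(2)=3$. An automorphism of order $27$ is $1+N$, where
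$$Nx_1=x_2,\qquad Nx_2=x_3,\qquad Nx_3=3x_1 .$$
If we add one more summand $\ZZ/9$, the bound obtained by lifting becomes $81$, but the true value is still $27$. \hfill$\square$
\end{example}

\begin{example}
Let $p=2$. The partition $(4,3,1^k)$ has $\varepsilon_0=4$ for $k\le14-2=12$, and it is exceptional exactly when $k\le4$. So the largest order of a $2$-element is $8$ for $k\le4$, and it is $16$ for $5\le k\le12$.

For $k=5$ take the endomorphism $N$ of Example \ref{ex:hook}, and consider the coefficient of $x_1$ in $(1+N)^8x_1-x_1$. The walks inside $\{1,2\}$ contribute
$$\binom82\cdot2+\binom84\cdot4+\binom86\cdot8+\binom88\cdot16=576,$$
which is divisible by $16$. The only other walk that contributes is the principal walk, and it gives $8$. Hence $1+N$ has order $16$. \hfill$\square$
\end{example}

\begin{example}
Let $A=\ZZ/8\oplus\ZZ/8\oplus\ZZ/4$. The decomposition consisting of the single pair $(1,(3,3,2))$ gives $n(\DD)=16$, and all other decompositions with every $f_i=1$ give divisors of $16$. The only remaining decomposition is $(2,(3)),(1,(2))$. Since $e_4((3))=2$, it gives $n(\DD)=12$. So the orders of the automorphisms of $A$ are
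$$1,\ 2,\ 3,\ 4,\ 6,\ 8,\ 12,\ 16 .$$
The order $12$ occurs because the partition $(3)$ loses a factor $2$ over $R_2$ but not over $R_4$. \hfill$\square$
\end{example}

\end{document}
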